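# A short proof that the local Langlands correspondence preserves congruences mod $\ell$

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

We give a short proof of Khare's theorem [Kh] that a congruence mod $\ell$ between supercuspidal representations of a $p$-adic $GL_n$ is inherited by their Langlands parameters. The proof uses no theory of types, and never constructs a pair of congruent Hecke eigenforms.

Let $K$ be a finite extension of $\mathbf{Q}_p$ with Weil group $W_K$, and put $H=GL_n(K)$. We identify $\overline{\mathbf{Q}}_\ell$ with $\mathbf{C}$ once and for all. We write $\mathcal{O}$ for $\overline{\mathbf{Z}}_\ell$ and $\mathfrak{m}$ for its maximal ideal. A *lattice* in an admissible representation $(\pi,V)$ of $H$ is an $H$-stable $\mathcal{O}$-submodule $L\subset V$ such that $L^J$ is generated by a basis of $V^J$ for every compact open subgroup $J$. The reduction $r_\ell(\pi)$ is the semisimplification of $L/\mathfrak{m}L$.

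**Theorem 1** *Let $\ell\neq p$. Let $\pi$ and $\pi'$ be irreducible supercuspidal $\overline{\mathbf{Q}}_\ell$-representations of $GL_n(K)$ with the same central character $\omega$, of finite order, and let $\sigma$ and $\sigma'$ be their Langlands parameters. If $r_\ell(\pi)\cong r_\ell(\pi')$, then the reductions of $\sigma$ and $\sigma'$ mod $\ell$ have isomorphic semisimplifications.*

**Remarks.**

1. By Vignéras [V1], $\pi$ and $\pi'$ have lattices $L$ and $L'$, and their reductions are irreducible and independent of the lattices. This serves only to give the hypothesis its meaning. All we use is that $L/\mathfrak{m}L$ and $L'/\mathfrak{m}L'$ have a non-zero subquotient in common. The parameters have finite image, so it makes no difference whether we view them on $W_K$ or on the Galois group.

2. Vignéras treated the case $\ell>n$ in [V]. Khare's proof, which she extended in [V2], starts by globalising $\pi$ with the trace formula. It then produces a congruent globalisation of $\pi'$ from the Bushnell–Kutzko types, their behaviour mod $\ell$, a version of Carayol's lemma and the Deligne–Serre lemma. None of these steps occurs below.

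3. There are several later proofs. Dat [D] uses the integral cohomology of the Lubin–Tate tower. Bushnell and Henniart [BH] give a brief deduction from the classification by types, James' results on finite general linear groups, and the explicit description of the correspondence in their memoir [BH1]. The theorem also follows from the correspondence in families of Helm and Moss [HM], and from the work of Fargues and Scholze [FS]. These works, like [V2], prove more than Theorem 1. In particular we do not address the converse implication.

4. We quote two deep results, both stated in Section 2: base change from a definite unitary group, and the theorem of Harris and Taylor on Galois representations. They take the place of the transfer between unitary groups and the appeal to [HT] in [Kh]. Each concerns a single automorphic representation in characteristic zero and says nothing about congruences.

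## 1.1 Sketch of proof

Congruent representations have congruent matrix coefficients. For supercuspidal representations these are compactly supported modulo the centre, so we can sum them over the rational points of a definite unitary group. The resulting Poincaré series $\varphi$ and $\varphi'$ are congruent term by term, and at small level $\varphi(1)$ is a unit.

These forms need not be Hecke eigenforms. But fix $w\in W_K$, and choose a place $v$ whose Frobenius is very close to $w$ in each of the finitely many Galois representations that contribute to $\varphi$ or $\varphi'$. Modulo $\mathfrak{m}$, the Hecke polynomial at $v$ then multiplies $\varphi$ by the characteristic polynomial of $\sigma(w)$, and $\varphi'$ by that of $\sigma'(w)$, up to a common twist. Hecke operators preserve congruences, so the two polynomials are congruent.

## 2 The proof

All congruences are modulo $\mathfrak{m}$. For functions they are meant value by value, and for polynomials coefficient by coefficient.

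We first fix the global setting. By Krasner's lemma and weak approximation, $K$ is a completion of a totally real field $F_0$. Choose distinct primes $a$ and $b$ in the class of $-1$ modulo $8p\ell$, and put
$$F^+=F_0(\sqrt{ab}),\qquad F=F^+(\sqrt{-a})=F^+(\sqrt{-b}).$$
Then $F^+\neq\mathbf{Q}$, and the CM extension $F/F^+$ is unramified at all finite places and split above $p$ and $\ell$. Also $F$ has a place $\wp$ with $F_\wp=K$, which gives an inclusion $W_K\subset Gal(\overline F/F)$.

Let $G$ be the unitary group over $F^+$ of the form $\sum x_i\bar x_i$ on $F^n$. It is compact at the infinite places and quasi-split at the finite ones. Call a finite place $v$ of $F$ *split* if it is split over $F^+$. Such a place identifies the points of $G$ at the place below $v$ with $GL_n(F_v)$. In particular, if $\mathbf{A}_f$ denotes the finite adeles of $F^+$, then
$$G(\mathbf{A}_f)=H\times G(\mathbf{A}_f^\wp),$$
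and we write $g=(g_\wp,g^\wp)$ accordingly.

Let $\mathcal{A}$ be the space of locally constant $\overline{\mathbf{Q}}_\ell$-valued functions on the compact space $G(F^+)\backslash G(\mathbf{A}_f)$. Each of them takes finitely many values. Under right translation $\mathcal{A}$ is admissible and unitarisable, hence a direct sum of irreducible representations $\Pi$. These are the finite parts of the automorphic representations of $G$ that are trivial at infinity.

The two results we quote are the following.

* **Base change** ([Lab], Corollaire 5.3; see also [NT], Section 1, for this group). *For each such $\Pi$ there is an isobaric sum $\tau=\tau_1\boxplus\cdots\boxplus\tau_r$ on $GL_n(\mathbf{A}_F)$ of conjugate self-dual discrete automorphic representations, such that $\tau_v\cong\Pi_v$ at every split place $v$, and $\tau_\infty$ has the infinitesimal character of the trivial representation.*

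* **Galois representations** ([HT], Theorem C, applied to $\tau^\vee$; see also [TY], Section 1). *Let $\tau$ be a conjugate self-dual, regular algebraic, cuspidal automorphic representation of $GL_n(\mathbf{A}_F)$ that is square integrable at some finite place. There is a continuous $\Sigma:Gal(\overline F/F)\to GL_n(\overline{\mathbf{Q}}_\ell)$ such that, for every finite $v\nmid\ell$, the restriction $\Sigma|_{W_{F_v}}$ and the Langlands parameter of $\tau_v\otimes|\det|^{(1-n)/2}$ have the same semisimplification.*

For an irreducible smooth representation $\rho$ of $GL_n(F_v)$ and $w\in W_{F_v}$, let $P(\rho,w)\in\overline{\mathbf{Q}}_\ell[X]$ be the characteristic polynomial of $w$ on the parameter of $\rho\otimes|\det|^{(1-n)/2}$.

Suppose that $\Pi_\wp$ is supercuspidal. Then its base change $\tau$ is cuspidal, since otherwise $\tau_\wp$ would be a subquotient of a representation induced from a proper parabolic subgroup. So the second result applies. After conjugation it gives a continuous $\Sigma_\Pi:Gal(\overline F/F)\to GL_n(\mathcal{O})$ with
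$$\det(X-\Sigma_\Pi(w))=P(\Pi_v,w)\qquad\text{for all split } v\nmid\ell \text{ and all } w\in W_{F_v}.\tag{$*$}$$

We now turn to the representations $(\pi,V)$ and $(\pi',V')$ of Theorem 1.

**Lemma 1** *There are $\mathcal{O}$-valued matrix coefficients $f$ of $\pi$ and $f'$ of $\pi'$ with $f\equiv f'$ and $f(1)\equiv 1$.*

**Proof.** Let $R$ be a non-zero common subquotient of $L/\mathfrak{m}L$ and $L'/\mathfrak{m}L'$. Choose a non-zero $x\in R$, an open pro-$p$ subgroup $J\subset H$ fixing $x$, and a linear form $\mu$ on $R^J$ with $\mu(x)=1$. As $\ell\ne p$, the operator $e$ of averaging over $J$ is defined on every smooth $\mathcal{O}[H]$-module.

Write $R$ as a quotient of a subrepresentation $M\subset L/\mathfrak{m}L$. Lift $x$ to $M$, and then to a vector $\xi_0\in L$. Pull $\mu$ back to $M^J$ and extend it to $(L/\mathfrak{m}L)^J=L^J/\mathfrak{m}L^J$. Since $L^J$ is free, this extension lifts to $\lambda_0:L^J\to\mathcal{O}$.

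Then $\lambda=\lambda_0\circ e$ extends to a smooth linear form on $V$. The coefficient $f(h)=\lambda(\pi(h)\xi_0)$ is $\mathcal{O}$-valued, and its reduction is $h\mapsto\mu(ehx)$. The same construction for $\pi'$ gives a coefficient $f'$ with the same reduction. $\square$

We say that $\varphi\in\mathcal{A}$ *belongs to* $\pi$ if it lies in the image of an $H$-equivariant linear map $V\to\mathcal{A}$.

**Lemma 2** *After twisting $\pi$ and $\pi'$ by a common unramified character of finite order, there are $\mathcal{O}$-valued forms $\varphi,\varphi'\in\mathcal{A}$, belonging to $\pi$ and $\pi'$ respectively, with $\varphi\equiv\varphi'$ and $\varphi(1)\equiv1$.*

**Proof.** For a compact open subgroup $U\subset G(\mathbf{A}_f^\wp)$, put $\Gamma=G(F^+)\cap(H\times U)$. We view $\Gamma$ as a subgroup of $H$, and put $\Delta=\Gamma\cap K^\times$.

Both $G$ and its adjoint group $G^{ad}$ are compact at infinity, so their rational points are discrete in their finite adelic points. Thus for compact $C\subset H$, only finitely many elements of $G^{ad}(F^+)$ lie in the image of $C\times U$. Hence:

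(i) for every compact $C\subset H$, the set $\Gamma\cap K^\times C$ is a finite union of cosets of $\Delta$.

Matrix coefficients of supercuspidal representations are compactly supported modulo the centre. So we may fix a compact $C$ such that the function $f$ of Lemma 1 is supported in $K^\times C$. Among the finitely many elements of $G^{ad}(F^+)$ just mentioned, each non-trivial one is non-trivial away from $\wp$, and so is excluded by shrinking $U$. The same applies to the finite set $G(F^+)\cap(\mathcal{O}_K^\times\times U)$. We may therefore fix $U$ so small that:

(ii) $f$ vanishes on $\Gamma\smallsetminus\Delta$, and $\Delta\cap\mathcal{O}_K^\times=\{1\}$.

By (ii), the valuation embeds $\Delta$ in $\mathbf{Z}$. Hence there is an unramified character $\chi$ of $K^\times$, of finite order, such that $\omega\chi^n$ is trivial on $\Delta$. Twist $\pi,\pi',f,f'$ by $\chi\circ\det$. This preserves (ii) and the conclusion of Lemma 1, and now $\Delta$ acts trivially on $V$ and $V'$.

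For $\xi\in V$ and $g\in G(\mathbf{A}_f)$, define
$$\varphi_\xi(g)=\sum_{\gamma\in\Delta\backslash G(F^+)}\lambda\big(\pi((\gamma g)_\wp)\,\xi\big)\;\mathbf{1}_U\big((\gamma g)^\wp\big).$$
This sum is finite. Indeed, let $h\mapsto\lambda(\pi(h)\xi)$ be supported in $K^\times C_\xi$, with $C_\xi$ compact. If $\gamma_1$ and $\gamma_2$ give non-zero terms, then $\gamma_1\gamma_2^{-1}\in\Gamma\cap K^\times C_\xi C_\xi^{-1}$, and (i) applies.

The function $\varphi_\xi$ is left invariant under $G(F^+)$, and right invariant under $U$ and under the stabiliser of $\xi$. So it lies in $\mathcal{A}$. The map $\xi\mapsto\varphi_\xi$ is $H$-equivariant, so
$$\varphi(g):=\varphi_{\xi_0}(g)=\sum_{\gamma\in\Delta\backslash G(F^+)}f\big((\gamma g)_\wp\big)\,\mathbf{1}_U\big((\gamma g)^\wp\big)$$
belongs to $\pi$. The same sum with $f'$ in place of $f$ defines a form $\varphi'$ belonging to $\pi'$. The two sums are $\mathcal{O}$-valued and congruent term by term. Finally, (ii) gives
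$$\varphi(1)=\sum_{\gamma\in\Delta\backslash\Gamma}f(\gamma)=f(1)\equiv 1.\qquad\square$$

Let $v\nmid p\ell$ be a split place, with uniformiser $\varpi_v$ and residue field of order $q_v$. Let $\mathrm{Frob}_v\in W_{F_v}$ be a geometric Frobenius element. On forms fixed by $GL_n(\mathcal{O}_{F_v})$ we have the Hecke operators $T_{v,j}$ given by the double cosets of $\mathrm{diag}(\varpi_v1_j,1_{n-j})$. Put
$$T_v=\sum_{j=0}^n(-1)^jq_v^{j(j-1)/2}\,T_{v,j}\,X^{n-j}.$$
The usual formula for the Satake transform says that $T_v$ acts on the $GL_n(\mathcal{O}_{F_v})$-fixed vectors of $\Pi$ as multiplication by $P(\Pi_v,\mathrm{Frob}_v)$. Each $T_{v,j}$ is a finite sum of right translations, so $T_v$ preserves congruences between $\mathcal{O}$-valued forms.

**Proposition 1** *Let $\pi$ and $\pi'$ be irreducible supercuspidal representations of $H$. Suppose that $\mathcal{O}$-valued forms $\varphi$ and $\varphi'$ belong to $\pi$ and $\pi'$ respectively, with $\varphi\equiv\varphi'$ and $\varphi(1)\equiv 1$. Then for every $w\in W_K$, the polynomials $P(\pi,w)$ and $P(\pi',w)$ lie in $\mathcal{O}[X]$ and are congruent.*

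**Proof.** Fix a decomposition of $\mathcal{A}$ into irreducible summands. Write $\varphi=\sum_i\varphi_i$ and $\varphi'=\sum_k\varphi'_k$ as finite sums of non-zero components, with $\varphi_i\in\Pi_i$ and $\varphi'_k\in\Pi'_k$. The projections to the summands are $H$-equivariant, so $\Pi_{i,\wp}\cong\pi$ and $\Pi'_{k,\wp}\cong\pi'$. We therefore have Galois representations $\Sigma_i$ and $\Sigma'_k$ satisfying $(*)$. At $\wp$ this says
$$\det(X-\Sigma_i(w))=P(\pi,w),\qquad \det(X-\Sigma'_k(w))=P(\pi',w)$$
for all $i$ and $k$. In particular both polynomials lie in $\mathcal{O}[X]$.

The components need not be $\mathcal{O}$-valued, but they take finitely many values. Choose $N\geq1$ such that all the $\ell^N\varphi_i$ and $\ell^N\varphi'_k$ take values in $\mathfrak{m}$. Modulo $\ell^N$, all the $\Sigma_i$ and $\Sigma'_k$ factor through one finite Galois group $Gal(E/F)$.

The split places have density one among the places of $F$. By the Chebotarev density theorem, there are infinitely many split $v\nmid p\ell$ such that $\mathrm{Frob}_v$ is conjugate to $w$ in $Gal(E/F)$. Choose one for which $GL_n(\mathcal{O}_{F_v})$ fixes all the $\varphi_i$ and $\varphi'_k$, a condition that excludes only finitely many places. By $(*)$ at $v$,
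$$T_v\varphi-P(\pi,w)\,\varphi=\sum_i\Big(\det\big(X-\Sigma_i(\mathrm{Frob}_v)\big)-\det\big(X-\Sigma_i(w)\big)\Big)\,\varphi_i .$$
Each difference of determinants lies in $\ell^N\mathcal{O}[X]$. Thus $T_v\varphi\equiv P(\pi,w)\varphi$, and likewise $T_v\varphi'\equiv P(\pi',w)\varphi'$. Evaluating at $1$, we get
$$P(\pi,w)\equiv(T_v\varphi)(1)\equiv(T_v\varphi')(1)\equiv P(\pi',w).\qquad\square$$

To finish, apply Proposition 1 to the forms of Lemma 2. Let $\eta$ be the character of $W_K$ corresponding to $\chi\,|\cdot|^{(1-n)/2}$. The local Langlands correspondence commutes with twisting, so every $w\in W_K$ has congruent characteristic polynomials on $\sigma\otimes\eta$ and $\sigma'\otimes\eta$. Since $\ell\neq p$, the values of $\eta$ are units of $\mathcal{O}$, and so the same is true on $\sigma$ and $\sigma'$. By the Brauer–Nesbitt theorem, the reductions of $\sigma$ and $\sigma'$ have isomorphic semisimplifications, which is the assertion of Theorem 1. $\square$

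**Remark.** As no eigenvalues are lifted, the argument loses no precision. Suppose that $L/\mathfrak{a}L\cong L'/\mathfrak{a}L'$ for a non-zero ideal $\mathfrak{a}\subset\mathfrak{m}$. In Lemma 1, take $J$ with $V^J\neq0$, let $x$ be a basis vector of the free $\mathcal{O}/\mathfrak{a}$-module $(L/\mathfrak{a}L)^J$, and let $\mu$ be the corresponding coordinate. The rest of the proof is unchanged with $\mathfrak{a}$ in place of $\mathfrak{m}$. It shows that $\sigma(w)$ and $\sigma'(w)$ have the same characteristic polynomial modulo $\mathfrak{a}$.

## 3 Acknowledgements

The idea of proving Theorem 1 on a unitary group that is compact at infinity, by combining [HT] with the Chebotarev theorem, is Khare's [Kh]. Poincaré series of small support are a classical way of globalising a single supercuspidal representation; see Henniart [He], Appendice 1, and Shahidi [Sh], Proposition 5.1. Approximation by Frobenius elements is the standard way of showing that Galois traces lie in a Hecke algebra, as in Carayol [Ca]. That $w$ should act through an integral operator is suggested by [HM], where such operators are obtained in the integral Bernstein centre by other means.

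What this note adds is to apply these devices directly to two congruent matrix coefficients, so that neither types nor congruent eigenforms are needed.
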